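\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{OFF-FORWARD PARTON DISTRIBUTIONS OF A RECOILING BAG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eight leading-twist off-forward quark distributions of the nucleon are
derived for an MIT bag projected onto definite light-front momentum.
Confinement is shown to allow an explicit completion of the three-quark overlap
in the central region, unique up to the $D$-term. With three colors and no
adjustable recoil parameter, the distributions obey exactly the conditions of
support, positivity and polynomiality, together with the number, momentum and
spin sum rules.
\end{abstract}

\maketitle

\section{Introduction}

Much of what can be learned about the location and angular momentum of quarks
in the nucleon is encoded in the off-forward, or generalized, parton
distributions (OFPDs) \cite{MUELLER,JI,RAD}. These functions are tightly
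constrained. Momentum conservation limits their support, and the norm in Hilbert
space imposes positivity bounds. Lorentz invariance makes their moments
polynomials in the skewness $\xi$, and the lowest moments must add up to the
charge, momentum and spin of the nucleon. Each condition is easily met on its
own. The difficulty for a model is to meet them together.

In this paper we do so for the MIT bag \cite{MIT}, the model in which the OFPDs
were first calculated by Ji, Melnitchouk and Song \cite{JMS}. Those authors
boosted the cavity wave functions and described the recoil by a parameter
$\eta$ fitted to form factor data. Their distributions extend beyond $x=1$, and
the combination $A(0)+B(0)$ of energy-momentum form factors, which should be
one, is about 0.5 or 0.7 for their two values of $\eta$. They proposed
combining boosts with a momentum projection as a future refinement.

Later work has removed some of these defects. If the bag is static, as it is
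for a large number of colors, the momentum and spin sum rules are recovered
\cite{NEUBELT} (see also Ref.~\cite{MS}). Tezgin, Maynard and Schweitzer
\cite{TMS} extended the method of Ref.~\cite{JMS} to the chiral-odd
distributions and found polynomiality to hold. These results, however, require
one to integrate over unphysical contributions at $x>1$ and at $x<0$, where the
antiquark density is negative. Peierls-Yoccoz projection \cite{PY} has been
used to repair the support of the forward distributions \cite{BM,SST}.

A second line of work starts from overlaps of light-front wave functions
\cite{OVERLAP}. Three-quark overlaps have the right support and are positive,
but they exist only for $x>|\xi|$ \cite{BPT}. Five-quark components populate
the central region $|x|<|\xi|$ \cite{BLFQ}, although nothing in a truncated
Fock expansion enforces polynomiality. Pobylitsa \cite{POB} found a family of
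functions which are both positive and polynomial. Hwang and M\"uller \cite{HM}
and Chouika et al.\ \cite{CMMR} reconstructed the central region from two-body
overlaps, with the spectators in the nucleon replaced by a diquark. Closest to
our method is the work of M\"uller \cite{DM}, who gave general inversion
formulas under assumptions on the analytic behavior of the overlap. His
holographic example shows that a given wave function can lead to divergences
and singularities.

Our purpose is to show that for the three-quark bag state no such obstruction
occurs. Because the quarks are confined, the overlap is, apart from kinematic
factors, an entire function of the initial and final momentum fractions. This
yields a convergent formula for each of the eight quark OFPDs at all $x$, $\xi$
and $t$, and the formula satisfies all the conditions above. To our knowledge
this has not been achieved before in the bag model, or for any other
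three-quark wave function. The results are analytic, and no numerical
evaluation is attempted.

Section II states the constraints precisely. In Section III we project the bag
state and calculate its overlaps, and in Section IV we construct the central
region. The sum rules are proved in Section V, and Section VI relates the
result to the static bag. Section VII gives our conclusions and lists what
remains open.

\section{Constraints on Off-Forward Parton Distributions}

Let $P$ and $P'=P+\Delta$ be the momenta of the nucleon, of mass $M$, and write
$\overline P=(P+P')/2$, $t=\Delta^2$ and $\xi=-\Delta^+/2\overline P^+$. This
$\xi$ is half the variable used in Ref.~\cite{JMS}. Transverse vectors are
printed in boldface. In the Dirac representation the independent components of
the quark field on the light front form the two-spinor
$\phi=(\psi_{\rm upper}+\sigma_z\psi_{\rm lower})/\sqrt2$. For each flavor one
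defines
\begin{equation}
{\cal A}_{\lambda'\mu',\lambda\mu}
=\frac{1}{\sqrt2}\int\frac{dz^-}{2\pi}\,e^{ix\overline P^+z^-}
\langle P'\lambda'|\phi^\dagger_{\mu'}(-z/2)\,\phi_\mu(z/2)|P\lambda\rangle
\Big|_{z^+=0,\ {\bf z}=0}\ ,
\end{equation}
where $\lambda,\lambda'$ and $\mu,\mu'$ are the light-front helicities of the
nucleon and the quark. We denote by ${\cal A}_1,\dots,{\cal A}_8$ the
amplitudes with indices
\begin{align*}
&(++,++),\quad(-+,-+),\quad(-+,++),\quad(++,-+),\\
&(++,+-),\quad(-+,--),\quad(++,--),\quad(-+,+-),
\end{align*}
in this order. If $P^+{\bf P}'-P'^+{\bf P}$ points along the positive $x$ axis,
they are related to the OFPDs by \cite{DIEHL}
\begin{equation}
\label{hel}
\begin{aligned}
{\cal A}_1+{\cal A}_2&=\zeta H-\xi^2E/\zeta\ ,\qquad
{\cal A}_3-{\cal A}_4=\tau E\ ,\\
{\cal A}_1-{\cal A}_2&=\zeta\widetilde H-\xi^2\widetilde E/\zeta\ ,\qquad
{\cal A}_3+{\cal A}_4=\tau\xi\widetilde E\ ,\\
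{\cal A}_{5,6}&=\tau\big[\widetilde H_T+(1\mp\xi)(E_T\pm\widetilde E_T)/2\big]\ ,\\
{\cal A}_7&=\zeta(H_T+\tau^2\widetilde H_T)-\xi(\xi E_T-\widetilde E_T)/\zeta\ ,\\
{\cal A}_8&=-\zeta\tau^2\widetilde H_T\ .
\end{aligned}
\end{equation}
Here $\zeta=\sqrt{1-\xi^2}$, $\tau=\sqrt{t_0-t}/2M$ and
$t_0=-4M^2\xi^2/\zeta^2$.

A model whose only partons are quarks should meet four conditions.

(i) {\em Support.} The distributions vanish for $|x|>1$. For $\xi\neq0$ they
are continuous at $x=\pm\xi$.

(ii) {\em Positivity.} Fix the spectator momentum $K^+=(1-x)\overline P^+$. The
region $x>|\xi|$ is then $P^+,P'^+>K^+$. There ${\cal A}$ must be a positive
semidefinite kernel in the indices $(P',\lambda',\mu')$ and $(P,\lambda,\mu)$.
The same holds for antiquarks in $x<-|\xi|$. The usual positivity bounds follow
from this property \cite{POS}.

(iii) {\em Polynomiality} \cite{JMS,HAGLER}. The moment $\int dx\,x^jF$ is a
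polynomial in $\xi$ of degree at most $j$ for $F=H+E$, $\widetilde H$,
$\widetilde E$ and the four chiral-odd distributions. For $H$ and $E$
separately the degree may be $j+1$. All distributions are real and even in
$\xi$, except $\widetilde E_T$, which is odd.

(iv) {\em Sum rules} \cite{JI}. At $t=0$ the integral $\int dx\,H^q$ equals the
number $N_q$ of valence quarks of flavor $q$. The form factors in
\begin{equation}
\label{second}
\sum_q\int dx\,xH^q=A(t)+4\xi^2C(t)\ ,\qquad
\sum_q\int dx\,xE^q=B(t)-4\xi^2C(t)
\end{equation}
satisfy $A(0)=1$ and $A(0)+B(0)=1$.

As in Ref.~\cite{POB}, we shall use the fractions of the initial and final
momenta carried by the spectators,
\begin{equation}
r=\frac{1-x}{1+\xi}\ ,\qquad r'=\frac{1-x}{1-\xi}\ ,
\end{equation}
together with the vector $\boldsymbol\delta=r'{\bf P}'-r{\bf P}$. The
mass-shell conditions give
\begin{equation}
\label{delta}
\delta^2=-t\,rr'-M^2(r-r')^2\ ,
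\end{equation}
and the kinematic factors in Eqs.~(\ref{hel}) become
\begin{equation}
\label{kin}
\zeta=\frac{1-x}{\sqrt{rr'}}\ ,\qquad
\tau=\frac{\delta}{2M\sqrt{rr'}}\ ,\qquad
\xi=\frac{r'-r}{r'+r}\ ,\qquad
\frac{rr'}{1-x}=\frac{r+r'}{2}\ .
\end{equation}

\section{A Projected Bag and Its Overlaps}

We keep the number of colors $N$ general, with $N\geq3$ odd, and set
$\nu=(N-1)/2$. The physical case is $\nu=1$. A massless quark in a bag of
radius $R$ has energy $\epsilon=\omega_0/R$, with $\omega_0\simeq2.04$, and
stability of the bag gives $M=4N\epsilon/3$ \cite{MIT}. Write
$\vec X=({\bf b},z)$ for the position of the quark. On the plane $x^0=-z$, the
components $\phi$ of the ground-state orbital are obtained by applying to its
Pauli spinor the matrix
\begin{equation}
\label{orb}
\varphi(\vec X)=\theta(R-X)\,e^{i\epsilon z}
\big[j_0(\epsilon X)+i\sigma_z\,\vec\sigma\cdot\widehat X\,j_1(\epsilon X)\big]\ .
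\end{equation}
With $\kappa=k^0+k^3$ and $\vec p=({\bf k},\kappa-\epsilon)$, its Fourier
transform is
\begin{equation}
U(\kappa,{\bf k})
=\int\frac{d^3X}{4\pi}\,e^{-i\kappa z-i{\bf k}\cdot{\bf b}}\,\varphi(\vec X)
=t_0(p)+\big[p_z+i(k_x\sigma_y-k_y\sigma_x)\big]\frac{t_1(p)}{p}\ ,
\end{equation}
where $t_l(p)=\int_0^RdX\,X^2j_l(pX)j_l(\epsilon X)$. The matrix $U$ is
bounded, falls like $p^{-2}$, and is a real combination of $1$, $i\sigma_x$ and
$i\sigma_y$. It follows that $U^\dagger U=\rho(\kappa,{\bf k})$ is a multiple
of the unit matrix. One also has
\begin{equation}
\label{mirror}
U(\kappa,k_x,-k_y)=U^*(\kappa,{\bf k})=\sigma_yU(\kappa,{\bf k})\sigma_y\ .
\end{equation}

The model is defined as follows. We create $N$ quarks in this orbital from the
empty light-front vacuum, in a color singlet. Fourier components with
$\kappa<0$ annihilate that vacuum and drop out. We then integrate over the
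position of the bag in the light-front plane, which projects onto $P^0+P^3=M$
and ${\bf P}=0$. The resulting wave function is
\begin{equation}
\label{wf}
\Psi_\lambda(x_i,{\bf k}_i)={\cal N}\,\bigotimes_{i=1}^NU(x_iM,{\bf k}_i)\,
|\lambda\rangle\ ,\qquad
x_i>0\ ,\quad\sum_ix_i=1\ ,\quad\sum_i{\bf k}_i=0\ .
\end{equation}
Here $|\lambda\rangle$ is the symmetric spin-flavor state with spin and isospin
$1/2$, taken with real coefficients. The constant ${\cal N}$ normalizes $\Psi$
to one in the measure $\prod_{j\geq2}dx_j\,d^2k_j$. States of any other
momentum are reached by light-front boosts, which leave Eq.~(\ref{wf})
unchanged, so that boost and projection are both exact. Wave functions of this
product form are known from the chiral quark soliton model \cite{PP,LPV}.

Let quark 1 be struck, with $x>|\xi|$. Its fraction changes from $1-r$ to
$1-r'$. The spectators $j\geq2$ keep their physical momenta, and so their
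arguments change from $(ry_j,{\bf k}_j)$ to
$(r'y_j,{\bf k}_j-y_j\boldsymbol\delta)$, where $\sum_jy_j=1$. The overlap
formula \cite{OVERLAP} reads
\begin{equation}
\label{overlap}
{\cal A}_{\lambda'\mu',\lambda\mu}
=N(rr')^{\nu-1/2}\int[dy]\prod_{j\geq2}d^2k_j\
\Psi^\dagger_{\lambda'}({\rm final})\,\Gamma_{\mu'\mu}\,
\Psi_\lambda({\rm initial})\ .
\end{equation}
The operator $\Gamma_{\mu'\mu}=|q\mu'\rangle\langle q\mu|$ acts on quark 1, and
$[dy]=\delta(1-\sum_jy_j)\prod_jdy_j$. The power of $rr'$ is the product of
$(P^+P'^+)^{1/2}$ from the covariant normalization of states,
$(P^+P'^+)^{-\nu}$ from that of the wave functions, and $(K^+)^{N-2}$ from the
spectator phase space.

Confinement becomes visible in transverse position space. The normalized
Fourier transform of $\Psi$ is
\begin{equation}
\label{Phi}
\Phi_\lambda(x_i,{\bf b}_i)={\cal N}'\int d^2b_0\,\bigotimes_{i=1}^N
\int dz_i\,e^{-ix_iMz_i}\,\varphi({\bf b}_i-{\bf b}_0,z_i)\,|\lambda\rangle\ .
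\end{equation}
It is symmetric in the quarks and depends on their positions only through
${\bf s}_j={\bf b}_j-{\bf b}_1$. It vanishes unless every
$|{\bf s}_j|\leq2R$. We write $\Phi_\lambda(r)$ for its value at $x_1=1-r$,
$x_j=ry_j$. Parseval's theorem turns Eq.~(\ref{overlap}) into
\begin{equation}
\label{overlapb}
{\cal A}_{\lambda'\mu',\lambda\mu}
=N(rr')^{\nu-1/2}\int[dy][d^2s]\ e^{i\boldsymbol\delta\cdot{\bf c}}\,
\Phi^\dagger_{\lambda'}(r')\,\Gamma_{\mu'\mu}\,\Phi_\lambda(r)\ ,
\end{equation}
where $[d^2s]=\prod_jd^2s_j$ and ${\bf c}={\bf b}_1-\sum_jy_j{\bf b}_j$.
This is the scalar product of the vector
\begin{equation}
\sqrt N\,r^{\nu-1/2}\,e^{-ir{\bf P}\cdot{\bf c}}\,\langle q\mu|\Phi_\lambda(r)\ ,
\qquad r=K^+/P^+\ ,
\end{equation}
with its primed counterpart. Condition (ii) therefore holds for quarks.

Now let $\ell=\lambda'-\mu'-\lambda+\mu$. A common rotation of the
${\bf s}_j$ by an angle $\vartheta$ multiplies $\Phi^\dagger\Gamma\Phi$ by
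$e^{-i\ell\vartheta}$. Averaging over this angle, with $\boldsymbol\delta$
along the $x$ axis, we obtain
\begin{align}
{\cal A}&=(rr')^{\nu-1/2}\,\delta^{|\ell|}\,g(r,r',t)\ ,\label{Ag}\\
g_{\lambda'\mu',\lambda\mu}&=N\,i^{|\ell|}\int[dy][d^2s]\ e^{i\ell\vartheta_c}\,
\frac{J_{|\ell|}(\delta|{\bf c}|)}{\delta^{|\ell|}}\,
\Phi^\dagger_{\lambda'}(r')\,\Gamma_{\mu'\mu}\,\Phi_\lambda(r)\ ,\label{g}
\end{align}
where $\vartheta_c$ is the azimuth of ${\bf c}$.

The essential observation is that {\em $g$ is an entire function of $r$, $r'$
and $t$}. In Eq.~(\ref{Phi}) the variable $r$ occurs only in the factor
$\exp[iMr(z_1-\sum_jy_jz_j)]$, and $|z_1-\sum_jy_jz_j|\leq2R$. The same is true
of $r'$ in $\Phi^\dagger$, with the opposite sign in the exponent. The Bessel
factor is an entire function of $\delta^2$, which by Eq.~(\ref{delta}) is a
polynomial in $r$, $r'$ and $t$. Finally, $\varphi$ is bounded and all
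integrations run over a bounded domain that does not depend on these variables.
The power series may thus be integrated term by term, and it converges
everywhere. Since $|{\bf c}|\leq2R$, one finds for fixed $t\leq0$
\begin{equation}
\label{type}
|g|\leq{\rm const}\times\exp\big[2R(M+\overline M)(|r|+|r'|)\big]\ ,\qquad
\overline M^2=M^2-t/4\ .
\end{equation}

We also need the symmetries of $g$. Reverse the $y$ components of all
transverse momenta in Eq.~(\ref{overlap}). The first equality in
Eq.~(\ref{mirror}) shows that $g$ is real. The second shows that it acquires a
factor $(-1)^\ell$ when all helicities are reversed. Hermitian conjugation
exchanges $r$ with $r'$ and reverses $\boldsymbol\delta$, which gives another
factor $(-1)^\ell$. Hence
\begin{equation}
g_{\lambda'\mu',\lambda\mu}(r,r')=(-1)^\ell g_{\lambda\mu,\lambda'\mu'}(r',r)
=g_{-\lambda\,-\mu,\,-\lambda'\,-\mu'}(r',r)\ .
\end{equation}
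These relations extend from physical to all arguments by analyticity. Under
$r\leftrightarrow r'$, therefore, $g_1$, $g_2$, $g_7$ and $g_8$ are unchanged,
while $g_3\leftrightarrow-g_4$ and $g_5\leftrightarrow g_6$.

Solving Eqs.~(\ref{hel}) with the help of Eqs.~(\ref{kin}) and (\ref{Ag}), we
find for $x>|\xi|$
\begin{subequations}
\label{outer}
\begin{align}
F&=\frac{(rr')^\nu}{1-x}\,G_F\ ,&
F&=H+E,\ \widetilde H,\ H_T,\ \widetilde H_T,\ E_T,\ \widetilde E_T\ ,
\label{outerI}\\
F&=(rr')^\nu\,G_F\ ,& F&=E,\ \widetilde E\ ,\label{outerII}
\end{align}
\end{subequations}
where
\begin{equation}
\label{G}
\begin{aligned}
G_{H+E}&=g_1+g_2+M(r+r')(g_3-g_4)\ ,\\
G_{\widetilde H}&=g_1-g_2+M(r'-r)(g_3+g_4)\ ,\\
G_E&=2M(g_3-g_4)\ ,\\
G_{\widetilde E}&=2M(r+r')(g_3+g_4)/(r'-r)\ ,\\
G_{H_T}&=g_7+\delta^2g_8+M(r'-r)(g_6-g_5)\ ,\\
G_{\widetilde H_T}&=-4M^2rr'g_8\ ,\\
G_{E_T}+G_{\widetilde E_T}&=4Mr'\,[\,g_5+M(r+r')g_8\,]\ ,\\
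G_{E_T}-G_{\widetilde E_T}&=4Mr\,[\,g_6+M(r+r')g_8\,]\ .
\end{aligned}
\end{equation}
The sum $g_3+g_4$ is antisymmetric and so is divisible by $r'-r$. All eight
functions $G_F$ are therefore entire. They are symmetric in $r$ and $r'$,
except for $G_{\widetilde E_T}$, which is antisymmetric.

\section{The Central Region}

We now extend Eqs.~(\ref{outer}) to all $x$ by constructing their double
distributions \cite{MUELLER,RAD}. The step from a power of $r$ and $r'$ to its
double distribution is a special case of the Laplace representations of
Refs.~\cite{POB,DM}. What the bag supplies is the convergence of the resulting
series.

Expand $G_F=\sum_{m,n\geq0}c_{mn}(t)\,r^mr'^n$. The coefficients are real, and
Eqs.~(\ref{Phi}), (\ref{g}) and (\ref{G}) give them as moments of the quark
positions in the bag. With ${\rm B}$ the Euler beta function, define
\begin{equation}
\label{DD}
f_F(v,v',t)=\sum_{m,n\geq0}c_{mn}(t)\,
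\frac{v^{m+\nu-1}\,v'^{\,n+\nu-1}}{{\rm B}(m+\nu,n+\nu)}\ .
\end{equation}
For positive integers $a$ and $b$ one has
$1/{\rm B}(a,b)\leq(a+b-1)\,2^{a+b-2}$. Since $G_F$ is entire, so is $f_F$. In
particular the series converges uniformly on the triangle
$\Omega=\{v,v'\geq0,\ v+v'\leq1\}$. In terms of
\begin{equation}
\beta=1-v-v'\ ,\qquad\alpha=v'-v\ ,
\end{equation}
this triangle is the usual domain $\beta\geq0$, $|\alpha|\leq1-\beta$.

Our result for the distributions in Eq.~(\ref{outerI}), at all $x$ and
$|\xi|<1$, is
\begin{subequations}
\label{main}
\begin{equation}
\label{mainI}
F(x,\xi,t)=\int_\Omega dv\,dv'\,f_F\ \delta(x-\beta-\xi\alpha)\ ,
\end{equation}
and for $E$ and $\widetilde E$ it is
\begin{equation}
\label{mainII}
F(x,\xi,t)=\int_\Omega dv\,dv'\,f_F\,
\big[(1-x)\,\delta(x-\beta-\xi\alpha)+x\,\delta(x-\xi\alpha)\big]\ .
\end{equation}
\end{subequations}
The factor $1-x$ also appears for $E$ in the diquark model \cite{HM}. Exchanging
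$v$ and $v'$ shows that these functions have the required parity in $\xi$, so
we take $\xi\geq0$ in what follows.

We first check that Eqs.~(\ref{main}) reproduce the overlap. They vanish for
$x>1$. For $x<1$ the $\delta$-function in Eq.~(\ref{mainI}) equals
$\delta(1-v/r-v'/r')/(1-x)$, and it selects the segment $v=r(1-u)$, $v'=r'u$
with $0\leq u\leq1$. If $x>\xi$, then $r,r'<1$ and the whole segment lies in
$\Omega$. The $u$ integral cancels the beta function in each term, and
Eq.~(\ref{outerI}) follows. If $x<-\xi$, then $r,r'>1$ and the segment misses
$\Omega$. In the central region the segment leaves $\Omega$ at
\begin{equation}
u_0=\frac{1-r}{r'-r}=\frac{(x+\xi)(1-\xi)}{2\xi(1-x)}\ ,
\end{equation}
and we obtain
\begin{equation}
\label{central}
F=\frac{(rr')^\nu}{1-x}\sum_{m,n}c_{mn}\,r^mr'^n
\int_0^{u_0}du\ \frac{(1-u)^{m+\nu-1}\,u^{n+\nu-1}}{{\rm B}(m+\nu,n+\nu)}\ .
\end{equation}
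As $x$ runs from $-\xi$ to $\xi$, the limit $u_0$ runs from 0 to 1. Thus $F$
joins continuously onto zero at one end and onto the overlap at the other.

The first term of Eq.~(\ref{mainII}) is the same expression multiplied by
$1-x$. The second is confined to $|x|\leq\xi$, where it equals
$(\alpha/2)\int_0^{1-|\alpha|}d\beta\,f_F$ at $\alpha=x/\xi$. It is continuous
and vanishes at $x=\pm\xi$. Condition (i) is thereby proved. So is condition
(ii), since the quark region is given by the overlap and the antiquark region
is empty. Because $f_F$ is bounded on $\Omega$, all distributions remain
bounded as $\xi\to0$.

The $x^j$ moments of Eqs.~(\ref{mainI}) and (\ref{mainII}) are the integrals of
$f_F$ against
\begin{equation}
(\beta+\xi\alpha)^j\qquad{\rm and}\qquad
(\beta+\xi\alpha)^j-(\beta+\xi\alpha)^{j+1}+(\xi\alpha)^{j+1}\ ,
\end{equation}
respectively. Both are polynomials in $\xi$ of degree at most $j$. This proves
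condition (iii) for every $j$ and every $t$. As a check, take $N=3$ and
$G_F=1$ in Eq.~(\ref{outerI}). Then $F=(1-x)/(1-\xi^2)$ in the outer region and
$F=(x+\xi)/[2\xi(1+\xi)]$ in the central one. The two integrals are
$(1-\xi)/[2(1+\xi)]$ and $\xi/(1+\xi)$, and their sum is $1/2$ for all $\xi$.

The completion is as unique as polynomiality permits (compare
Ref.~\cite{CMMR}). Suppose that another set of distributions has the same outer
regions, obeys condition (iii), and is bounded as $\xi\to0$. Boundedness
excludes a pion pole in $\widetilde E$, which the bag does not contain. The
difference $\Delta F$ is supported in $|x|\leq\xi$, so its $x^j$ moment is
${\cal O}(\xi^{j+1})$. Where the degree is limited to $j$, all moments vanish
and $\Delta F=0$. For $H$, the moments $\int dz\,z^j\Delta H(\xi z,\xi,t)$ are
independent of $\xi$, and they vanish for even $j$. The only freedom is
therefore
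\begin{equation}
\label{Dterm}
H\to H+D(x/\xi,t)\ ,\qquad E\to E-D(x/\xi,t)\ ,
\end{equation}
with $D(z,t)$ odd in $z$ and supported in $|z|\leq1$. This is the $D$-term of
Polyakov and Weiss \cite{PW}.

For $N=3$ the series (\ref{DD}) can be summed under the integral over quark
positions. We show this for a term $g$ with $\ell=0$. The complex vector
$\big(\sqrt{-t}\,(r+r')/2,\ i\overline M(r'-r)\big)$ has the square
(\ref{delta}), so it may replace $\boldsymbol\delta$ in the angular average.
Then $g$ is an integral of $e^{ar+a'r'}$ with a weight independent of $r$ and
$r'$, where
\begin{equation}
\begin{aligned}
a&=\tfrac i2\sqrt{-t}\,c_x+\overline Mc_y+iM\big(z_1-\textstyle\sum_jy_jz_j\big)\ ,\\
a'&=\tfrac i2\sqrt{-t}\,c_x-\overline Mc_y-iM\big(z'_1-\textstyle\sum_jy_jz'_j\big)\ ,
\end{aligned}
\end{equation}
and the $z'_i$ are the integration variables in $\Phi^\dagger$. Its
contribution to $f_F$ is the same integral with the exponential replaced by
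\begin{equation}
\sum_{m,n}\frac{(m+n+1)!}{(m!\,n!)^2}\,Y^mY'^n
=e^{Y+Y'}\big[(1+Y+Y')I_0(W)+WI_1(W)\big]\ .
\end{equation}
Here $Y=av$, $Y'=a'v'$ and $W=2\sqrt{YY'}$. To verify the sum, first replace
$(m+n+1)!$ by $(m+n)!$. The identity
$\binom{m+n}{n}=\sum_k\binom mk\binom nk$ then gives $e^{Y+Y'}I_0(W)$, and one
applies $1+Y\partial_Y+Y'\partial_{Y'}$.

The leading-order Compton amplitude can be found without summing any series.
Equations (\ref{main}) obey the dispersion relation of Ref.~\cite{AT} with no
subtraction,
\begin{equation}
\int_{-1}^1dx\,\frac{F(x,\xi,t)}{\xi-x-i0}
=\int_0^1dx\,\frac{F(x,x,t)}{\xi-x-i0}\ .
\end{equation}
Indeed, both sides equal the integral of $f_F/[\xi(1-\alpha)-\beta-i0]$ over
$\Omega$, with an extra factor $(1-\alpha-\beta)/(1-\alpha)$ for $E$ and
$\widetilde E$. The right-hand side involves only Eqs.~(\ref{outer}) at $r'=1$.

\section{Sum Rules and the Energy-Momentum Tensor}

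The moments of $H$ and $E$ with $j=0,1$ obtained from Eqs.~(\ref{main}) are
even in $\xi$ and at most linear. They are therefore independent of $\xi$ and
can be evaluated at $\xi=0$. There $r=r'=1-x$ and
$\boldsymbol\delta=(1-x)\boldsymbol\Delta$, so that
$\boldsymbol\delta\cdot{\bf c}=\boldsymbol\Delta\cdot{\bf d}_1$, where
\begin{equation}
{\bf d}_i={\bf b}_i-\sum_kx_k{\bf b}_k
\end{equation}
is the position of quark $i$ relative to the center of momentum
\cite{BURKARDT}. The measure $r^{N-2}dx\,[dy]$ is the symmetric measure
$[dx]=\delta(1-\sum_ix_i)\prod_idx_i$, and $[d^2s]$ is also invariant under
permutations. The factor $N$ in Eq.~(\ref{overlapb}) can thus be replaced by a
sum over the struck quark. With $\boldsymbol\Delta$ along the $x$ axis,
\begin{equation}
\label{mom}
\int dx\,x^j\Big[H^q-\frac{i\sigma_y\Delta_x}{2M}E^q\Big]_{\lambda'\lambda}
=\int[dx][d^2s]\sum_{i=1}^Nx_i^j\,e^{i\boldsymbol\Delta\cdot{\bf d}_i}\,
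\Phi^\dagger_{\lambda'}\,\Pi_i^q\,\Phi_\lambda\ ,
\end{equation}
where $\Pi_i^q$ projects quark $i$ onto flavor $q$.

For $j=0$ this gives the Dirac and Pauli form factors, and at
$\boldsymbol\Delta=0$ the right-hand side is $N_q\delta_{\lambda'\lambda}$. For
$j=1$ we sum over flavors and find
\begin{equation}
\label{AB}
\Big[A(t)-\frac{i\sigma_y\Delta_x}{2M}B(t)\Big]_{\lambda'\lambda}
=\int[dx][d^2s]\ \Phi^\dagger_{\lambda'}\Phi_\lambda
\sum_{i=1}^Nx_i\,e^{i\boldsymbol\Delta\cdot{\bf d}_i}\ .
\end{equation}
This determines $A$ and $B$ at all $t\leq0$. Now $\sum_ix_i=1$ and
$\sum_ix_i{\bf d}_i=0$ in every configuration, and $|{\bf d}_i|\leq2R$. The
last sum in Eq.~(\ref{AB}) is consequently $1+{\cal O}(tR^2)$, uniformly, and
\begin{equation}
A(0)=1\ ,\qquad B(0)=0\ ,\qquad J_q=\tfrac12\big[A(0)+B(0)\big]=\tfrac12\ .
\end{equation}
This proves condition (iv). That $B(0)$ vanishes for a light-front Fock state
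was shown in general by Brodsky et al.\ \cite{BHMS}. Section IV makes the
argument apply at nonzero $\xi$, where the overlap covers only part of the
integration range.

One can now see what takes the place of the parameter $\eta$ of
Ref.~\cite{JMS}. At $\xi=0$ the intrinsic momentum of the struck quark is
shifted by $(1-x)\boldsymbol\Delta$ and that of each spectator by
$-x_j\boldsymbol\Delta$. The spin sum rule expresses a cancellation between
these shifts, and it holds for any value of $MR$.

The form factor $C(t)$ comes entirely from the term (\ref{Dterm}) and is not
fixed by the overlap. Any value, for instance the large-$N$ result of
Ref.~\cite{NEUBELT}, can be incorporated by taking
$\sum_qD^q=15\,C(t)\,z(1-z^2)$. Conditions (i)--(iv) are unaffected.

\section{Comparison with the Static Bag}

Let $N\to\infty$ with $R$, $\boldsymbol\delta$, $\kappa=(1-r)M>0$ and
$\kappa'=(1-r')M>0$ fixed. The static bag gives
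\begin{equation}
{\cal A}^{\rm stat}=\frac{NM}{Z_0}\int d^2k\,\langle\lambda'|
U^\dagger(\kappa',{\bf k}+\boldsymbol\delta)\,\Gamma_{\mu'\mu}\,
U(\kappa,{\bf k})|\lambda\rangle\ ,\qquad
Z_0=\int_{-\infty}^\infty d\kappa\int d^2k\,\rho\ ,
\end{equation}
with the matrices acting on quark 1. Its momentum sum rule \cite{JAFFE,MS}
states that the mean of $\kappa$ with weight $\rho$, taken symmetrically over
the whole real line, is $\bar\kappa=M/N=4\epsilon/3$. Negative $\kappa$
contributes negatively, so the quarks with $x>0$ carry more than the total
momentum. By Fatou's lemma, no family of positive distributions obeying the
momentum sum rule can converge pointwise to the static result. Some correction
must survive at large $N$, and we now find it.

Choose $h>0$ so that the mean of $\kappa$ over $\kappa>0$, with weight
$e^{-h\kappa}\rho$, equals $\bar\kappa$. There is exactly one such $h$, because
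this mean exceeds $\bar\kappa$ for small $h$ and decreases to zero as $h$
grows. Let $Z=\int_0^\infty d\kappa\int d^2k\,e^{-h\kappa}\rho$. We claim that
\begin{equation}
\label{limit}
{\cal A}=\frac{Z_0}{Z}\,e^{-h(\kappa+\kappa')/2}\,{\cal A}^{\rm stat}+o(NM)\ .
\end{equation}
Since $(\kappa+\kappa')/2\to xM$, the correction depends on $x$ alone. At
leading order in $N$ the outer region thus has the same dependence on $\xi$,
$t$, spin and flavor as in the static bag.

To prove Eq.~(\ref{limit}), replace $U$ by $U_h=e^{-h\kappa/2}U/\sqrt Z$ in
Eq.~(\ref{wf}). This changes only ${\cal N}$, because $\sum_ix_i=1$. The final
wave function of a spectator is related to the initial one by the
norm-preserving map
\begin{equation}
(TU_h)(\kappa_j,{\bf k}_j)=\sqrt{r'/r}\ 
U_h\big(\kappa_jr'/r,\ {\bf k}_j-\kappa_j\boldsymbol\delta/(rM)\big)\ .
\end{equation}
Let $\chi(w)$ and $m(w)$, with $w=(w_0,{\bf w})$, be the integrals of
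$U_h^\dagger U_h$ and $(TU_h)^\dagger U_h$ against
$e^{iw_0\kappa_j+i{\bf w}\cdot{\bf k}_j}$ over $\kappa_j>0$ and all
${\bf k}_j$. Writing the momentum constraints as Fourier integrals, we have
exactly
\begin{equation}
\label{ratio}
\frac{\cal A}{NM}=\sqrt{\frac r{r'}}\
\frac{\int d^3w\,e^{-iw_0(M-\kappa)}\,
\langle\lambda'|O({\bf w})\otimes m(w)^{\otimes(N-1)}|\lambda\rangle}
{\int d^3w\,e^{-iw_0M}\,\chi(w)^N}\ ,
\end{equation}
where
$O({\bf w})=\int d^2k\,e^{i{\bf w}\cdot{\bf k}}\,
U_h^\dagger(\kappa',{\bf k}+\boldsymbol\delta)\Gamma_{\mu'\mu}U_h(\kappa,{\bf k})$
is bounded and continuous.

The functions $\kappa_j\partial U_h/\partial\kappa_j$ and
$\kappa_j\partial U_h/\partial{\bf k}_j$ are square integrable. Hence
$m=\chi+m_1/N+o(1/N)$ uniformly in $w$, with $m_1$ bounded and continuous.
Outside any fixed neighborhood of $w=0$, both $|\chi|$ and $\|m\|$ stay below a
constant less than one for large $N$. Both are also square integrable, uniformly
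in $N$, since $U_h$ is bounded. That region therefore contributes an
exponentially small amount to either integral.

Near $w=0$, let $\langle\cdots\rangle$ denote the average with weight
$U_h^\dagger U_h$, and put
\begin{equation}
\Lambda(w)=\tfrac12w_0^2\,\langle(\kappa_j-\bar\kappa)^2\rangle
+\langle1-\cos{\bf w}\cdot{\bf k}_j\rangle\ .
\end{equation}
The weight is even in ${\bf k}_j$, and H\"older's inequality bounds the cross
term between $w_0$ and ${\bf w}$ by ${\cal O}(\Lambda^{5/4})$. Thus
$e^{-iw_0\bar\kappa}\chi=\exp[-\Lambda(1+o(1))]$. The density of ${\bf k}_j$ is
axially symmetric and ${\cal O}(|{\bf k}_j|^{-4})$, so its truncated second
moment is slowly varying. The second term of $\Lambda$ is then ${\bf w}^2$ times
a slowly varying function \cite{FELLER}. After rescaling $w$, dominated
convergence shows that the denominator of Eq.~(\ref{ratio}) is asymptotic to
$\int d^3w\,|\chi|^{N-1}$, and that it decreases no faster than a power of $N$.

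It remains to treat the spectator spins. The trace of $m_1(0)$ is real, because
$U_h$ and $TU_h$ are real combinations of $1$, $i\sigma_x$ and $i\sigma_y$. Its
real part vanishes because $T$ preserves the norm. In the state
$|\lambda\rangle$ the spectators have total spin $S=0$ or 1. On such states
$m^{\otimes(N-1)}$ acts as $(\det m)^{\nu-S}$ times the $2S$-th symmetric power
of $m$. For small $w$ it therefore equals
$\chi^{N-1}\exp[{\rm tr}\,m_1(w)/(2\chi)]\,[1+o(1)]$, and the exponential tends
to one as $w\to0$. The ratio (\ref{ratio}) is thus
$\langle\lambda'|O(0)|\lambda\rangle+o(1)$, which is Eq.~(\ref{limit}).

\section{Conclusion}

We have combined momentum projection with exact boosts in the bag model and
obtained its eight leading-twist quark OFPDs in the form of Eqs.~(\ref{g}),
(\ref{G}), (\ref{DD}) and (\ref{main}). For three colors, and at every momentum
transfer, they have the correct support and satisfy positivity and
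polynomiality. The quarks carry exactly the momentum and spin of the nucleon.
Sections III--V use only the spin structure of the orbital and the fact that
its radial functions are real, bounded and of finite range. They apply equally
to massive quarks and to other cavity models with these properties.

The calculation has limitations. The $D$-term must be supplied separately. The
projected state contains no sea quarks or gluons, and we have not shown it to be
an eigenstate of a Poincar\'e-invariant Hamiltonian. The central region is
deduced from polynomiality and is not computed from higher Fock components. The
bound (\ref{type}) grows exponentially with $MR$, so it does not exclude
sizable oscillations in that region, and we make no claim that the central
region has a limit at large $N$.

The next step is a numerical evaluation, followed by evolution from the low
scale of the model to that of the data. Unlike the earlier bag distributions,
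the present ones can serve as initial conditions without being cut off at
$x=1$, and they vanish in the antiquark region.

\end{document}
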